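\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Acyclic threefolds of general type]
{Acyclic affine threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurjar, Pradeep and Shastri proved that a $\bbQ$-acyclic surface with
quotient singularities is rational. We show that the corresponding
statement fails in dimension $3$, even with ``uniruled'' in place of
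``rational''. There are $\bbZ[1/2]$-acyclic affine threefolds, singular
only at points of type $\frac12(1,1,1)$, whose smooth projective models
have any prescribed Kodaira dimension between $0$ and $3$. Those of
general type form a birationally unbounded class.

In every dimension $n\ge 7$ we also construct a contractible affine
variety with quotient singularities which is birational to a variety of
general type.
\end{abstract}
\maketitle

\section{Introduction}
A complex algebraic variety is called {\it $\Lambda$-acyclic} if it has
the homology of a point with coefficients in the ring $\Lambda$.
Following the usage for surfaces, we call a normal variety
{\it logarithmic} if it has at most quotient singularities.

Van de Ven \cite{V} raised the question of the rationality of acyclic
surfaces, and Gurjar and Shastri \cite{GS} answered it affirmatively for
smooth $\bbZ$-acyclic surfaces. Later, Gurjar, Pradeep and Shastri
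\cite{PS}, \cite{GPS}, \cite{GP} proved that every logarithmic
$\bbQ$-acyclic surface is rational. Some condition on the singularities
is needed, as the cone over a curve of positive genus shows (see
\cite{Pa}). For the question in higher dimension we refer to the survey
of Asok and {\O}stv{\ae}r \cite{AO}, and for its relation to vector
bundles on threefolds to Liu and Roy \cite{LR}. Saltman's non-rational
quotients $\bbC^n/G$ \cite{Sa} are contractible and logarithmic. They
are, however, unirational, just as cones are uniruled.

In this paper we determine whether anything of the theorem of Gurjar,
Pradeep and Shastri survives in dimension $3$ as a restriction on the
Kodaira dimension. Nothing does. Here and below, the Kodaira dimension
$\kappa$ and the volume of a variety are those of a smooth
{\it projective} model, not the logarithmic ones.

\begin{theorem}\label{main}
For any positive integers $a,b,c$ there is a normal affine threefold $U$
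with the following properties.
\begin{enumerate}
\item[(1)] $U$ has exactly $8abc$ singular points, all of type
$\frac12(1,1,1)$. In particular, $U$ is logarithmic and terminal.
\item[(2)] $U$ is $\bbZ[1/2]$-acyclic.
\item[(3)] $\kappa(U)$ is the number of entries of $(a,b,c)$ which are
greater than $1$. If all three are, then $U$ is of general type, of
volume $24(a-1)(b-1)(c-1)$.
\end{enumerate}
\end{theorem}

None of these threefolds is uniruled. By the theorem of Gurjar, Pradeep
and Shastri, $3$ is the least dimension in which this can happen.

\begin{corollary}\label{cor1}
Terminal $\bbQ$-acyclic affine threefolds of general type have unbounded
volume, and occur in families with arbitrarily many birational moduli.
\end{corollary}

\begin{corollary}\label{cor2}
Let $n\ge 3$ and $0\le k\le n$. Then there is a $\bbZ[1/2]$-acyclic
affine variety of dimension $n$ and Kodaira dimension $k$, with only
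terminal quotient singularities.
\end{corollary}

If arbitrary quotient singularities are allowed, one can also control
the homotopy type.

\begin{theorem}\label{main2}
In each of the following cases there is a simply connected logarithmic
affine variety $X$ of dimension $n$ and of general type with the stated
property.
\begin{enumerate}
\item[(1)] $n\ge 3$, and $X$ is $\bbZ[1/2]$-acyclic.
\item[(2)] $n\ge 4$, and $X$ is $\bbZ[1/3]$-acyclic.
\item[(3)] $n\ge 7$, and $X$ is contractible.
\end{enumerate}
\end{theorem}

All our varieties are abelian covers of toric varieties. Their
acyclicity rests on the fact that every character of $(\bbZ/p\bbZ)^2$ is
trivial on one of the $p+1$ subgroups of order $p$. For $p=2$ this fact
underlies the threefold of general type and maximal Albanese dimension
with $\chi(\calO)=0$ found by Ein and Lazarsfeld \cite{EL}; see Chen,
Debarre and Jiang \cite{CDJ} for further examples of that kind. The
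cyclic arrangement of the branch divisor in Section 3 is modelled on
Burniat's surfaces \cite{Bu}, and the use of joins in Section 4 goes
back to Pham \cite{Ph}.

We stress that all our examples are singular. Thus we settle the
question for logarithmic $\bbQ$-acyclic varieties, the class considered
by Gurjar, Pradeep and Shastri, in every dimension $\ge 3$, but we do
not decide whether a smooth contractible threefold is rational. We do
not claim that the bound $7$ in Theorem \ref{main2} is optimal.

\bigskip
{\bf Notation}

\medskip\noindent
$H^*_c$ : cohomology with compact support, in the classical topology.\\
$\widetilde H_*$ : reduced homology.\\
$A*B$ : the join of two spaces $A$ and $B$.\\
$K_V$ : the canonical divisor of a normal variety $V$.\\
$\calO(d_1,\ldots,d_n)$ : the line bundle of this multidegree on
$(\bbP^1)^n$.\\
point of type $\frac12(1,1,1)$ : the germ of $\bbC^3/\{\pm1\}$ at the
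origin.

\medskip
\section{Preliminary Results}

Let a finite group $\Gamma$ act on a variety $W$, and let $|\Gamma|$ be
invertible in $\Lambda$. By transfer (see \cite{Br}, Chap.~III),
\begin{equation}\label{transfer}
H^*_c(W/\Gamma,\Lambda)=H^*_c(W,\Lambda)^\Gamma,\qquad
H_*(W/\Gamma,\Lambda)\cong H_*(W,\Lambda)^\Gamma .
\end{equation}
The second isomorphism holds also for simplicial actions on finite
complexes. If $W$ is smooth of dimension $n$, then $\Gamma$ preserves
its orientation, and Poincar\'e duality on $W$ gives
\begin{equation}\label{duality}
H^k_c(W/\Gamma,\Lambda)\cong H_{2n-k}(W/\Gamma,\Lambda).
\end{equation}

\begin{lemma}\label{sign}
Let $h$ be a regular function on a variety $S$, and let $z$ be the
coordinate on $\bbC^*$. Let $\rho$ be the double cover of
$S\times\bbC^*$ given by $\zeta^2=hz$, and let $L$ be the anti-invariant
part of $\rho_*\bbZ[1/2]$. Then $H^*_c(S\times\bbC^*,L)=0$.
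\end{lemma}

\begin{proof}
We have $L=A\boxtimes M$. Here $A$ is the sign local system of
$\sqrt h$ on $\{h\ne0\}$, extended by zero to $S$, and $M$ is the rank
one local system on $\bbC^*$ with monodromy $-1$. The groups
$H^*_c(\bbC^*,M)$ are the kernel and the cokernel of multiplication by
$-2$ on $\bbZ[1/2]$, hence vanish. Now apply the K\"unneth formula.
\end{proof}

Next we give a criterion for an abelian cover to be of general type. Let
$B\subset(\bbP^1)^n$ be the union of the divisors
$B_{i,q}=\{x_i=q\}$, where $1\le i\le n$ and $q\in\{0,1,\infty\}$.

\begin{lemma}\label{criterion}
Let $X^0\to(\bbP^1)^n\setminus B$ be a connected \'etale Galois cover
with finite abelian group $G$, and let $g_{i,q}\in G$ be its monodromy
around $B_{i,q}$. Suppose that there are positive rational numbers
$\epsilon_{i,q}$ such that
\begin{enumerate}
\item[(1)] $\epsilon_{i,0}+\epsilon_{i,1}+\epsilon_{i,\infty}<1$ for
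every $i$;
\item[(2)] $\sum_i k_i\epsilon_{i,q_i}\ge1$ whenever
$q_i\in\{0,1,\infty\}$ and $k_i\ge0$ are integers, not all zero, with
$\sum_i k_ig_{i,q_i}=0$.
\end{enumerate}
Then $X^0$ is of general type.
\end{lemma}

\begin{proof}
Choose a smooth projective completion $Y$ of $X^0$ such that the cover
extends to a morphism $f:Y\to(\bbP^1)^n$ and $E=Y\setminus X^0$ is a
normal crossing divisor. Then $E$ is the support of $f^*B$. By the
logarithmic ramification formula (\cite{I}, Chap.~11), the divisor
$K_Y+E-f^*(K_{(\bbP^1)^n}+B)$ is effective.

Let $E'$ be a component of $E$. For each $i$, at most one of the three
divisors $f^*B_{i,q}$ contains $E'$. Denote it by $f^*B_{i,q_i}$, and
let $k_i$ be the multiplicity of $E'$ in it; put $k_i=0$ if there is
none. The $k_i$ are not all zero. A small loop around $E'$ is a closed
loop in $X^0$, so the monodromy along its image is trivial. That is,
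$\sum k_ig_{i,q_i}=0$.

Put $\Delta=\sum\epsilon_{i,q}B_{i,q}$. By (2) we have $f^*\Delta\ge E$.
Hence $K_Y-f^*(K_{(\bbP^1)^n}+B-\Delta)$ is effective. By (1),
$K_{(\bbP^1)^n}+B-\Delta$ is ample. Since $f$ is generically finite,
$K_Y$ is big.
\end{proof}

\begin{definition}\label{defF}
Let $H$ be a finite abelian group generated by nonzero elements
$\gamma_1,\ldots,\gamma_n$. Let $\Sigma$ be the simplex with barycentric
coordinates $\tau_1,\ldots,\tau_n$. We put
$$F(H;\gamma_1,\ldots,\gamma_n)=(H\times\Sigma)/\sim,$$
where $(h,\tau)\sim(h',\tau)$ if $h-h'$ lies in the subgroup generated by
those $\gamma_i$ for which $\tau_i=0$.
\end{definition}

Equivalently, this is the quotient of the join
$\langle\gamma_1\rangle*\cdots*\langle\gamma_n\rangle$ of finite sets by
the kernel of the summation map $\prod\langle\gamma_i\rangle\to H$. If
$H=H'\times H''$ and each $\gamma_i$ lies in one of the two factors,
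then $F$ is the join of the complexes attached to $H'$ and $H''$.

For a prime $p$, let $F_p$ be the complex attached to
$H=(\bbZ/p\bbZ)^2$ and to generators $\gamma_1,\ldots,\gamma_{p+1}$ of
its $p+1$ subgroups of order $p$. For example, $F_2$ is the real
projective plane.

\begin{lemma}\label{Fp}
The groups $\widetilde H_k(F_p,\bbZ)$ are finite $p$-groups. The join
$F_2*F_3$ is $\bbZ$-acyclic.
\end{lemma}

\begin{proof}
Write $F_p=J/K$, where $J$ is the join of the sets
$\langle\gamma_i\rangle$ and $K$ is the kernel above, a $p$-group. The
reduced homology of $J$ lies in degree $p$, where it is the tensor
product of the augmentation ideals of the group rings
$\bbZ[\langle\gamma_i\rangle]$. It is free. After tensoring with $\bbC$,
it is the sum of the characters of $\prod\langle\gamma_i\rangle$ which
are nontrivial on every factor.

Such a character is trivial on $K$ only if it comes from a character of
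$H$ which is nontrivial on every $\gamma_i$. There is no such character,
because the kernel of any character of $H$ contains a subgroup of order
$p$. Thus $\widetilde H_*(J,\bbZ[1/p])^K=0$, and the first assertion
follows from \eqref{transfer}.

By the K\"unneth formula for joins (\cite{Mi}, Section 2), the reduced
homology of $F_2*F_3$ is built from tensor and torsion products of
finite $2$-groups with finite $3$-groups. These vanish.
\end{proof}

\medskip
\section{The Case : Terminal Singularities}

In this section we prove Theorem \ref{main} and its corollaries. Put
$\Lambda=\bbZ[1/2]$.

Let $P,Q,R$ be polynomials in one variable without multiple roots, of
degrees $2a,2b,2c$, with $P(0)=Q(0)=R(0)=1$. On $\bbA^3$ with
coordinates $u,v,w$ consider the monomials
$$x=uv^3w,\qquad y=uvw^3,\qquad z=uvw .$$

\begin{definition}\label{defU}
Let $W\subset\bbA^6$ be given by the equations
$$s_1^2=P(x),\qquad s_2^2=Q(y),\qquad s_3^2=R(z).$$
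Let $e=(e_1,e_2,e_3)\in\Gamma=\{\pm1\}^3$ act on $W$ by
$$(u,v,w,s_1,s_2,s_3)\mapsto
(e_1e_3u,\ e_2e_3v,\ e_1e_2w,\ e_1s_1,\ e_2s_2,\ e_3s_3).$$
We put $U=W/\Gamma$.
\end{definition}

The functions $x,y,z$ are $\Gamma$-invariant, so the action is well
defined. On $\bbA^3$ the group $\Gamma$ acts through the group
$\overline\Gamma\cong(\bbZ/2\bbZ)^2$ of sign changes with product $1$.
Since $v^2=x/z$ and $w^2=y/z$, the map $(x,y,z)$ identifies
$\{uvw\ne0\}/\overline\Gamma$ with the torus $T=(\bbC^*)^3$. We write
$Z=\{uvw=0\}\subset\bbA^3$.

The three assertions of Theorem \ref{main} are proved in the next three
propositions.

\begin{proposition}\label{sing}
$W$ is smooth and irreducible. The normal affine threefold $U$ has
exactly $8abc$ singular points, all of type $\frac12(1,1,1)$.
\end{proposition}

\begin{proof}
Over $Z$ we have $x=y=z=0$ and $s_i=\pm1$, so $W\to\bbA^3$ is \'etale
there. Away from $Z$ the functions $x,y,z$ are local coordinates on
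$\bbA^3$, and $W$ is locally a product of three smooth curves. Thus $W$
is smooth. The functions $P(x),Q(y),R(z)$ have simple zeros along
distinct divisors, so they are independent modulo squares in
$\bbC(u,v,w)$. Hence $W$ is irreducible.

Suppose that $e\ne1$ fixes a point of $W$. Some $e_i$ is $-1$, so
$s_i=0$ at this point, and therefore $uvw\ne0$ there. It follows that
$e_1=e_2=e_3=-1$ and $s_1=s_2=s_3=0$. There are $4\cdot 8abc$ such
points, and they form $8abc$ orbits. At each of them $s_1,s_2,s_3$ are
local coordinates, on which $e$ acts as $-1$.
\end{proof}

The functions $s_1s_2w$ and $s_2s_3v$ are $\Gamma$-invariant, and
$\bbC(U)$ has degree $4$ over $\bbC(x,y,z)$. Therefore
\begin{equation}\label{field}
\bbC(U)=\bbC(x,y,z)\big(\sqrt{g_1g_2},\ \sqrt{g_2g_3}\big),
\end{equation}
where
$$g_1=P(x)\,y,\qquad g_2=Q(y)\,z,\qquad g_3=R(z)\,x .$$

\begin{proposition}\label{acyclic}
$U$ is $\Lambda$-acyclic.
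\end{proposition}

\begin{proof}
Let $S=\bbA^3/\overline\Gamma$, and let $\rho:U\to S$ be the natural
finite map. We claim that
$$\rho^*:H^*_c(S,\Lambda)\to H^*_c(U,\Lambda)$$
is an isomorphism. The variety $S$ is the disjoint union of the open set
$T$ and the closed set $Z/\overline\Gamma$. By the five lemma it
suffices to prove the claim over each of them.

\medskip
(1) The preimage of $Z$ in $W$ is $Z\times\{\pm1\}^3$, and $\Gamma$ acts
simply transitively on the second factor. So over $Z/\overline\Gamma$
the map $\rho$ is the quotient map $Z\to Z/\overline\Gamma$. The group
$\overline\Gamma$ lies in the connected group of diagonal matrices,
which preserves $Z$. Hence it acts trivially on $H^*_c(Z,\Lambda)$, and
the claim follows from \eqref{transfer}.

\medskip
(2) Over $T$ the map $\rho$ is the normal Galois cover with group
$(\bbZ/2\bbZ)^2$ defined by \eqref{field}. Its three intermediate double
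covers are
$$\renewcommand{\arraystretch}{1.3}\begin{array}{l}
\zeta^2=g_1g_2=\big(P(x)Q(y)y\big)\cdot z,\\
\zeta^2=g_2g_3=\big(Q(y)R(z)z\big)\cdot x,\\
\zeta^2=g_3g_1=\big(R(z)P(x)x\big)\cdot y.
\end{array}$$
Indeed, these hypersurfaces are normal, because the right hand sides
have reduced divisors on $T$. Since $2$ is invertible in $\Lambda$, on
$T$ we have
$$\rho_*\Lambda=\Lambda\oplus L_{12}\oplus L_{23}\oplus L_{31},$$
where $L_{ij}$ is the anti-invariant sheaf of the corresponding double
cover. In each of the three equations, the last variable does not occur
inside the parentheses. Thus $H^*_c(T,L_{ij})=0$ by Lemma \ref{sign}.
This proves the claim.

\medskip
By \eqref{transfer}, $H^*_c(S,\Lambda)$ is $\Lambda$ in degree $6$ and
zero otherwise. The same then holds for $U$. Since $W$ is smooth, the
assertion follows from \eqref{duality}.
\end{proof}

\begin{proposition}\label{kodaira}
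Let $\pi:V\to(\bbP^1)^3$ be the normalization of $(\bbP^1)^3$ in
$\bbC(U)$. Then $V$ has canonical singularities, and $K_V$ is
$\bbQ$-linearly equivalent to $\pi^*\calO(a-1,b-1,c-1)$.
\end{proposition}

\begin{proof}
The degrees of $P,Q,R$ are even. So the function $g_i$ has odd order
exactly along the components of $D_i$, where
$$\renewcommand{\arraystretch}{1.3}\begin{array}{l}
D_1=\{P(x)=0\}+\{y=0\}+\{y=\infty\},\\
D_2=\{Q(y)=0\}+\{z=0\}+\{z=\infty\},\\
D_3=\{R(z)=0\}+\{x=0\}+\{x=\infty\}.
\end{array}$$
The sum $D=D_1+D_2+D_3$ is a reduced normal crossing divisor of
multidegree $(2a+2,2b+2,2c+2)$. By \eqref{field}, $\pi$ is ramified
with index $2$ along every component of $D$ and is \'etale outside $D$.
Hence $K_V$ is $\bbQ$-linearly equivalent to
$\pi^*(K_{(\bbP^1)^3}+\frac12D)$, which is the stated class.

Near a point of $(\bbP^1)^3$, take square roots of local equations of
the components of $D$ through it. This exhibits $V$ locally as a
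quotient of $\bbC^3$ by a group of sign changes. The group contains no
reflection, because $\pi$ is ramified along each of these components. So
each of its nontrivial elements changes at least two signs, and has age
at least $1$. By the Reid--Tai criterion (see \cite{R}, Section 4), the
singularities of $V$ are canonical.
\end{proof}

{\it Proof of Theorem \ref{main}.}
Assertions (1) and (2) are Propositions \ref{sing} and \ref{acyclic}.
Since $V$ has canonical singularities, it has the same plurigenera as
any of its resolutions. Since $\pi$ is finite, $\kappa(V)$ is the Iitaka
dimension of $\calO(a-1,b-1,c-1)$, that is, the number of its positive
entries. If all are positive, then $K_V$ is ample and
$$K_V^3=4\cdot 6\,(a-1)(b-1)(c-1).$$
This proves (3). \qed

\medskip
{\it Proof of Corollary \ref{cor1}.}
The assertion on the volume is clear. Fix $a,b,c\ge2$. Then $V$ is the
canonical model of $U$, so it depends only on the birational class of
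$U$, and its automorphism group is finite. Thus $V$ is a Galois cover of
$(\bbP^1)^3$ in only finitely many ways, up to automorphisms of
$(\bbP^1)^3$. The branch divisor of such a cover determines $(P,Q,R)$ up
to a rescaling of $x,y,z$ and finitely many choices. Hence the
threefolds $U$ depend on $2(a+b+c)-3$ birational moduli. \qed

\medskip
{\it Proof of Corollary \ref{cor2}.}
For $n=3$ this is Theorem \ref{main}. Let $n\ge4$. Introduce
$\Gamma$-invariant variables $t=(t_4,\ldots,t_n)$. In Definition
\ref{defU} replace $P(x)$ by a general polynomial $P(x,t)$ of
multidegree $(2a,2a_4,\ldots,2a_n)$, where $a_j\ge2$. By Bertini's
theorem its divisor in $(\bbP^1)^{n-2}$ is smooth, and is transversal to
$\{x=0\}$ and $\{x=\infty\}$. We go through the three proofs again.

The variety $W$ is still smooth, because $P(0,t)$ has a smooth zero
locus. The element $(-1,-1,-1)$ fixes the locus $s_1=s_2=s_3=0$. The
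only other nontrivial element with fixed points is $(-1,1,1)$, which
fixes the locus $s_1=u=w=0$. These loci are disjoint and smooth of
codimension $3$. So the singularities of $U$ are products of a smooth
germ with a point of type $\frac12(1,1,1)$, and are terminal.

In the proof of Proposition \ref{acyclic}, replace $S$ by
$S\times\bbA^{n-3}$. Step (2) is unchanged. In step (1), the preimage of
$Z\times\bbA^{n-3}$ in $W$ is $Z\times Z'$, where
$$Z'=\{s_1^2=P(0,t),\ s_2^2=s_3^2=1\},\qquad Z'/\Gamma=\bbA^{n-3}.$$
The groups $H^*_c(Z,\Lambda)$ are free, and $\Gamma$ acts trivially on
them. So the $\Gamma$-invariant part of $H^*_c(Z\times Z',\Lambda)$ is
$H^*_c(Z\times\bbA^{n-3},\Lambda)$, as required.

Finally, the proof of Proposition \ref{kodaira} gives a finite cover of
$(\bbP^1)^n$ with canonical singularities, whose canonical class is the
pull-back of
$$\calO(a-1,\,b-1,\,c-1,\,a_4-2,\ldots,a_n-2).$$
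It remains to choose the degrees so that exactly $k$ entries are
positive. \qed

\begin{remark}
The threefolds $U$ are not simply connected. By the proof of Proposition
\ref{sing}, the quotient of $W$ by $(-1,-1,-1)$ is a connected \'etale
cover of $U$ of degree $4$.
\end{remark}

\medskip
\section{The Case : Contractible Varieties}

In this section we prove Theorem \ref{main2}.

Call each of the following a {\it block}:
\begin{enumerate}
\item[(i)] the group $(\bbZ/2\bbZ)^2$ with its $3$ nonzero elements;
\item[(ii)] the group $(\bbZ/3\bbZ)^2$ with generators of its $4$
subgroups of order $3$;
\item[(iii)] the group $\bbZ/2\bbZ$ with its generator.
\end{enumerate}
The complexes attached to these by Definition \ref{defF} are $F_2$,
$F_3$ and the sphere $S^0$.

Let $H$ be a product of blocks, and let $\gamma_1,\ldots,\gamma_n\in H$
be all the chosen elements. Denote the order of $\gamma_i$ by
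$m_i\in\{2,3\}$, and put $F=F(H;\gamma_1,\ldots,\gamma_n)$. Fix a prime
$N>5^n$, and let $\alpha_i$ be the class of $5^{i-1}$ in $\bbZ/N\bbZ$.
Put $G=H\times\bbZ/N\bbZ$.

\begin{definition}\label{defX}
Let $C_i\subset\bbA^2$ be the smooth curve $r_i^N+s_i^{m_i}=1$. The
group $G_i=\bbZ/m_i\bbZ\times\bbZ/N\bbZ$ acts on it, with $(1,0)$
multiplying $s_i$ by $e^{2\pi\sqrt{-1}/m_i}$ and $(0,1)$ multiplying
$r_i$ by $e^{2\pi\sqrt{-1}/N}$. Define a surjection $\prod G_i\to G$ by
sending these two generators of $G_i$ to $\gamma_i$ and $\alpha_i$, and
let $G'$ be its kernel. We put
$$X=(C_1\times\cdots\times C_n)/G'.$$
\end{definition}

Thus $X$ is a logarithmic affine variety of dimension $n$. The functions
$x_i=r_i^N$ make it a Galois cover of $\bbA^n$ with group $G$. In the
notation of Lemma \ref{criterion}, the monodromies are
$$g_{i,0}=\alpha_i,\qquad g_{i,1}=\gamma_i,\qquad
g_{i,\infty}=-\alpha_i-\gamma_i .$$

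\begin{proposition}\label{homotopy}
$X$ is homotopy equivalent to the join of $F$ with a set of $N$ points.
\end{proposition}

\begin{proof}
Retract $\bbC$ onto $[0,1]$ by moving each point along a segment to the
nearest point of $[0,1]$. A point other than $0$ and $1$ reaches these
two values at the last moment or not at all. So the deformation lifts to
a $G_i$-equivariant deformation of $C_i$. It follows that $X$
deformation retracts onto the preimage $X_0$ of the cube $[0,1]^n$.

Nonnegative real values of $r_i$ and $s_i$ give a section of $X_0$ over
the cube. Therefore
$$X_0=(G\times[0,1]^n)/\sim,$$
where $(g,x)\sim(g',x)$ if $g-g'$ lies in the subgroup generated by the
$\alpha_i$ with $x_i=0$ and the $\gamma_i$ with $x_i=1$.

Put $X_1=X_0/(\bbZ/N\bbZ)$. Let $\partial_0$ be the union of the facets
$\{x_i=0\}$ of the cube, and let $F'\subset X_1$ be its preimage. Every
$\alpha_i$ generates $\bbZ/N\bbZ$. Hence $X_0$ consists of $N$ copies of
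$X_1$ glued along $F'$.

The cube is the cone over $\partial_0$ with vertex $(1,\ldots,1)$. The
set $\{i: x_i=1\}$ is constant along each ray of this cone away from the
vertex. Over the vertex $X_1$ has a single point, since the $\gamma_i$
generate $H$. So $X_1$ is the cone over $F'$. Finally, the coordinates
$\tau_i=(1-x_i)/\sum_j(1-x_j)$ identify $\partial_0$ with the simplex
$\Sigma$, and $F'$ with $F$. Thus $X_0$ is a union of $N$ cones with
common base $F$.
\end{proof}

\begin{proposition}\label{gentype}
$X$ is of general type.
\end{proposition}

\begin{proof}
We apply Lemma \ref{criterion} with
$$\epsilon_{i,0}=\epsilon_{i,\infty}=\frac15,\qquad
\epsilon_{i,1}=\frac1{m_i}.$$
The sum of the three is at most $\frac9{10}$, so condition (1) holds. To
check (2), let $\sum k_ig_{i,q_i}=0$ with $k_i\ge0$ not all zero. Let
$I$ be the set of indices $i$ with $k_i>0$ and $q_i\ne1$.

\medskip
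(1) Assume that $I$ is not empty. The component of the relation in
$\bbZ/N\bbZ$ says that $N$ divides
$$\nu=\sum_{i\in I}\pm k_i5^{i-1}.$$
Suppose that $\sum_{i\in I}k_i\le4$. Then $|\nu|\le4\cdot5^{n-1}<N$, so
$\nu=0$. But if $i$ is the least element of $I$, then $5^i$ does not
divide $\nu$, a contradiction. Hence $\sum_{i\in I}k_i\ge5$, and
$\sum k_i\epsilon_{i,q_i}\ge1$.

\medskip
(2) Assume that $I$ is empty. Then $\sum k_i\gamma_i=0$, and we must show
that $\sum k_i/m_i\ge1$. This is clear if $k_i\ge m_i$ for some $i$.
Otherwise we have a nontrivial linear relation among the chosen elements
of some block. The block is of type (i) or (ii), and any two of its
chosen elements are linearly independent. So at least three of the $k_i$
are positive, and each contributes at least $\frac13$.
\end{proof}

{\it Proof of Theorem \ref{main2}.}
We take for $H$ the product of
\begin{enumerate}
\item[(1)] one block of type (i) and $n-3$ blocks of type (iii),
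\item[(2)] one block of type (ii) and $n-4$ blocks of type (iii),
\item[(3)] one block of type (i), one of type (ii), and $n-7$ of type
(iii),
\end{enumerate}
respectively. Then $F$ is an iterated suspension of $F_2$, of $F_3$, or
of $F_2*F_3$. By Lemma \ref{Fp} it is connected, and it is acyclic over
$\bbZ[1/2]$, $\bbZ[1/3]$, or $\bbZ$, respectively.

The join of a connected complex with a nonempty complex is simply
connected (\cite{Mi}, Section 2). So $X$ is simply connected by
Proposition \ref{homotopy}, and
$$\widetilde H_{k+1}(X,\bbZ)\cong\widetilde H_k(F,\bbZ)^{\oplus(N-1)}.$$
This proves the acyclicity in each case. In case (3), $X$ is
contractible by the theorems of Hurewicz and Whitehead. By Proposition
\ref{gentype}, $X$ is of general type. \qed

\begin{remark}
For $n=3$ the complex $F$ is the real projective plane. The only nonzero
reduced homology group of the threefold $X$ is then
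$$H_3(X,\bbZ)\cong(\bbZ/2\bbZ)^{N-1}.$$
\end{remark}

\medskip\noindent
{\bf Question:} Is every contractible logarithmic affine threefold
uniruled?

\begin{thebibliography}{[CDJ]}
\bibitem[AO]{AO} A. Asok, and P. A. {\O}stv{\ae}r,
\textit{$\bbA^1$-homotopy theory and contractible varieties: a survey},
arXiv:1903.07851.
\bibitem[Br]{Br} G. E. Bredon, \textit{Introduction to Compact
Transformation Groups}, Academic Press 1972.
\bibitem[Bu]{Bu} P. Burniat, \textit{Sur les surfaces de genre
$P_{12}>1$}, Ann. Mat. Pura Appl. {\bf 71} (1966), 1-24.
\bibitem[CDJ]{CDJ} J. A. Chen, O. Debarre, and Z. Jiang,
\textit{Varieties with vanishing holomorphic Euler characteristic}, J.
Reine Angew. Math. {\bf 691} (2014), 203-227.
\bibitem[EL]{EL} L. Ein, and R. Lazarsfeld, \textit{Singularities of
theta divisors and the birational geometry of irregular varieties}, J.
Amer. Math. Soc. {\bf 10} (1997), 243-258.
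\bibitem[GP]{GP} R. V. Gurjar, and C. R. Pradeep,
\textit{$\bbQ$-homology planes are rational. III}, Osaka J. Math.
{\bf 36} (1999), 259-335.
\bibitem[GPS]{GPS} R. V. Gurjar, C. R. Pradeep, and A. R. Shastri,
\textit{On rationality of logarithmic $\bbQ$-homology planes. II}, Osaka
J. Math. {\bf 34} (1997), 725-743.
\bibitem[GS]{GS} R. V. Gurjar, and A. R. Shastri, \textit{On the
rationality of complex homology $2$-cells. I, II}, J. Math. Soc. Japan
{\bf 41} (1989), 37-56, 175-212.
\bibitem[I]{I} S. Iitaka, \textit{Algebraic Geometry}, Graduate Texts in
Math. {\bf 76}, Springer 1982.
\bibitem[LR]{LR} H. Liu, and B. Roy, \textit{Vector bundles on rational
topologically contractible affine threefolds}, arXiv:2607.05444.
\bibitem[Mi]{Mi} J. Milnor, \textit{Construction of universal bundles,
II}, Ann. of Math. {\bf 63} (1956), 430-436.
\bibitem[Pa]{Pa} K. Palka, \textit{Recent progress in the geometry of
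$\bbQ$-acyclic surfaces}, CRM Proc. Lecture Notes {\bf 54} (2011),
arXiv:1003.2395.
\bibitem[Ph]{Ph} F. Pham, \textit{Formules de Picard-Lefschetz
g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math.
France {\bf 93} (1965), 333-367.
\bibitem[PS]{PS} C. R. Pradeep, and A. R. Shastri, \textit{On
rationality of logarithmic $\bbQ$-homology planes. I}, Osaka J. Math.
{\bf 34} (1997), 429-456.
\bibitem[R]{R} M. Reid, \textit{Young person's guide to canonical
singularities}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987),
345-414.
\bibitem[Sa]{Sa} D. J. Saltman, \textit{Noether's problem over an
algebraically closed field}, Invent. Math. {\bf 77} (1984), 71-84.
\bibitem[V]{V} A. van de Ven, \textit{Analytic compactifications of
complex homology cells}, Math. Ann. {\bf 147} (1962), 189-204.
\end{thebibliography}
\end{document}
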